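\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bool}{\mathrm{bool}}
\newcommand{\nec}{\mathrm{nec}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Tab}{\mathit{Tab}}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title{A dichotomy and sharp exponents for vertex subset problems parameterized by boolean-width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Given a decomposition of boolean-width $k$, the algorithm of Bui-Xuan, Telle and Vatshelle solves any $(\sigma,\rho)$ vertex subset problem in time $O^*(2^{3dk^2})$, where $d$ depends on $\sigma$ and $\rho$. We show that the true dependence on $k$ is governed by another integer $\tau\le d$. If $\tau\le1$, time $O^*(2^{O(k)})$ suffices. This covers Perfect Code and Perfect Dominating Set, and we obtain the same bound for $H$-Covering. If $\tau\ge2$, the weighted problem has complexity $k^{\Theta(k)}$, assuming that CNF-SAT with unbounded clause width has no $O^*((2-\eps)^N)$ algorithm.

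For $\tau=2$ and linear decompositions we determine the constant in the exponent for every problem. For instance, the optimal runtime is $k^{(1+o(1))k}$ for Max Induced Matching and $k^{(2+o(1))k}$ for Min $2$-Dominating Set. For larger $\tau$ we determine the constant within a factor $1/\ln2$, outside one family of problems. On arbitrary decomposition trees we solve the unweighted problems with $d=2$ in time $O^*(k^{2.62k})$, which is subcubic in the largest possible number of neighborhood classes.
\end{abstract}

\section{Introduction}

Many NP-hard graph problems ask for a vertex set, or a vertex partition, in which the number of neighbors that each vertex has in each class is constrained. Telle and Proskurowski~\cite{TP97} gave a common formulation for them. Bui-Xuan, Telle and Vatshelle~\cite{BTV09,BTV13} solved them all by dynamic programming along a decomposition tree. If neighbors need only be counted up to $d$, their algorithm for vertex subset problems runs in time $O^*(\nec_d^3)$, where $\nec_d$ is the largest number of $d$-neighborhoods across a cut of the tree. On linear decompositions the time is $O^*(\nec_d^2)$~\cite{BHB15}. For boolean-width $k$ they proved $\nec_d\le2^{dk^2}$, and they asked whether $\nec_d\le2^{f(d)k}$ for some function $f$.

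Their method has since been extended to connectivity and acyclicity constraints~\cite{BK21}. For rank-width, a quadratic exponent has been matched by reductions from 3-SAT~\cite{BKN23,LM26}. For treewidth, Focke et al.~\cite{F+22} found the optimal base for counting $(\sigma,\rho)$-sets. For boolean-width and $d\ge2$, we know of no published improvement on the exponent $3dk^2$ in terms of $k$ alone. Ten Brinke, van Houten and Bodlaender~\cite{BHB15} point out that no tight bound is known even for $\nec_2$.

In this paper we ask, for each problem, what the best runtime is, down to the constant in the exponent. The answer depends on a \emph{threshold} $\tau$, which is $\max\rho$ if $\rho$ is finite and $d$ otherwise. When $\tau\le1$ we give algorithms with exponent linear in $k$. Among these problems are Strong Stable Set, Perfect Code and Perfect Dominating Set, and the partitioning problems $H$-Covering and $H$-Partial Covering. These are all the problems singled out in~\cite{BTV09} as having $d=2$. The reason is that solutions to such a problem can realize only $2^{O(k)}$ of the $d$-neighborhoods.

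When $\tau\ge2$ this is no longer possible. We show that the largest value of $\nec_2$ is $k^{(1+o(1))k}$, and that the largest value of $\nec_d$ lies between $k^{(d-1-o(1))k}$ and $k^{((d-1)/\ln2+o(1))k}$. In particular, the function $f$ does not exist. We turn these bounds into algorithms and into reductions from CNF-SAT. The two match exactly on linear decompositions for every pair $(\sigma,\rho)$ with $\tau=2$. The full classification is Corollary~\ref{cor:class}.

On arbitrary trees, the cube in $\nec_d^3$ comes from joining two tables. For $d=2$ we show that a join splits into $2^{O(k)}$ matrix products, which lowers the exponent from $3$ to $2.62$ for unweighted problems. Fast matrix multiplication was brought to dynamic programming on decompositions by Dorn~\cite{D06}, and our choice between a sparse and a dense product is in the spirit of~\cite{AYZ97}.

Finally, a word on hypotheses is needed. The Exponential Time Hypothesis and its strong form for bounded clause width were refuted in October 2026, and we use neither. We use only the form for unbounded clause width~\cite{C+16}, which remains open~\cite{MIT26}. The algorithms and the bounds on $\nec_d$ are unconditional.

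\section{Framework}

We write $\N=\{0,1,2,\dots\}$, $[m]=\{1,\dots,m\}$ and $\overline A=V(G)\setminus A$. Logarithms are in base $2$, and $O^*$ hides factors polynomial in the input size. The problem is always fixed, and hidden constants and $o(1)$ terms may depend on it.

\begin{definition}
Let $\sigma,\rho\subseteq\N$ be nonempty, and each finite or co-finite. A set $S\subseteq V(G)$ is a \emph{$(\sigma,\rho)$-set} if $|N(v)\cap S|$ lies in $\sigma$ for all $v\in S$ and in $\rho$ for all $v\notin S$. The \emph{weighted problem} asks for the minimum weight of such a set, given integer vertex weights. The \emph{unweighted problems} ask for its minimum or maximum size.
\end{definition}

For example, Perfect Code is $(\{0\},\{1\})$, Perfect Dominating Set is $(\N,\{1\})$, Induced Matching is $(\{1\},\N)$, and $r$-Dominating Set is $(\N,\{r,r+1,\dots\})$.

\begin{definition}[Threshold]
Let $d(\mu)$ be the least $d\in\N$ such that $\mu$ contains all or none of the integers $\ge d$, and let $d(\sigma,\rho)=\max(d(\sigma),d(\rho))$. The \emph{threshold} $\tau$ of $(\sigma,\rho)$ is $\max\rho$ if $\rho$ is finite, and $d(\sigma,\rho)$ otherwise.
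\end{definition}

\begin{definition}
Let $D_q$ be a $q\times q$ matrix of nonempty finite or co-finite subsets of $\N$. A \emph{$D_q$-partition} is a partition $V_1,\dots,V_q$ of $V(G)$ with $|N(v)\cap V_j|\in D_q[i,j]$ for all $i,j$ and all $v\in V_i$.
\end{definition}

\begin{definition}[Neighborhoods and boolean-width]
For $X\subseteq A\subseteq V(G)$, the \emph{$d$-neighborhood} $N^d_A(X)$ is the vector $(\min(d,|N(v)\cap X|))_{v\in\overline A}$. Let $\nec_d(A)$ be the number of these vectors, and $\bool(A)=\log\nec_1(A)$. We identify $1$-neighborhoods with the sets $N(X)\cap\overline A$ and call them \emph{unions}.

A \emph{decomposition tree} is a rooted binary tree whose leaves are the vertices of $G$. Its \emph{width} is the maximum of $\bool(V_w)$, where $V_w$ is the set of leaves below node $w$. It is \emph{linear} if every internal node has a leaf child, so that it amounts to a vertex order.
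\end{definition}

Throughout, a decomposition tree of width at most $k$ is part of the input, with $k\ge2$ an integer. We use three standard facts.
\begin{itemize}
\item $\bool(A)=\bool(\overline A)$ \cite[Theorem 1.2.3]{K82}.
\item The $d$-neighborhoods of $A$ can be listed in time $O^*(\nec_d(A))$, by adding the vertices of $A$ one at a time.
\item Adding the edges of one biclique to a cut raises $\bool$ by at most $1$. So a cut whose edges are covered by $c$ bicliques has $\bool\le c$.
\end{itemize}

\begin{definition}[CNF-SETH \cite{C+16}]
\emph{CNF-SETH} states that for no $\eps>0$ can satisfiability of CNF formulas with $N$ variables and $M$ clauses, of arbitrary width, be decided in time $2^{(1-\eps)N}M^{O(1)}$.
\end{definition}

\section{Comparing $d$-neighborhoods to unions of neighborhoods}

In this section $\bool(A)\le k$. We set $\gamma_0=\gamma_1=0$, $\gamma_2=1$, and $\gamma_d=(d-1)/\ln2$ for $d\ge3$. The first lemma is from~\cite{BTV09,BTV13}, and we include a proof.

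\begin{lemma}\label{lem:rep}
Every $d$-neighborhood of $A$ is realized by a set of size at most $dk$.
\end{lemma}
\begin{proof}
Given $X$, let $X_i$ be a minimal subset of $X\setminus(X_1\cup\dots\cup X_{i-1})$ having the same union as that set, for $i=1,\dots,d$. By minimality, the subsets of $X_i$ have distinct unions, so $|X_i|\le k$. A vertex of $\overline A$ with a neighbor in $X\setminus\bigcup_iX_i$ has one in each $X_i$. Hence $\bigcup_iX_i$ and $X$ have the same $d$-neighborhood.\qed
\end{proof}

We describe a $d$-neighborhood by the unions of a few subsets of a representative. A \emph{test sequence} on $[m]$ is a sequence $\mathbf S=(S_1,\dots,S_t)$ of subsets of $[m]$. The \emph{outcome} of $T\subseteq[m]$ is $\{i:S_i\cap T\ne\emptyset\}$. We say that $T$ is \emph{resolved} if $\min(d,|T'|)=\min(d,|T|)$ for all $T'$ with the same outcome as $T$. The next lemma, in the spirit of Shearer's inequality~\cite{CFGS86}, shows that the tests need not resolve all sets at once.

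\begin{lemma}\label{lem:entropy}
Let $m=dk$. If a random sequence of $t$ tests resolves each $T\subseteq[m]$ with probability at least $1-\eps$, then $\log\nec_d(A)\le t\cdot\bool(A)/(1-\eps)$.
\end{lemma}
\begin{proof}
For each $d$-neighborhood fix a representative $\{x_1,x_2,\dots\}$ of size at most $m$. Let $\nu$ be a uniformly random $d$-neighborhood, independent of $\mathbf S$. Let $W=(W_1,\dots,W_t)$, where $W_i$ is the union of $\{x_j:j\in S_i\}$. Order $\overline A$, and let $H$ denote entropy. Then
\[
H(\nu)=H(\nu\mid\mathbf S)\le t\cdot\bool(A)+\sum_{v\in\overline A}H(\nu(v)\mid\nu_{<v},W,\mathbf S).
\]
The set $T_v=\{j:x_j\in N(v)\}$ has outcome $\{i:v\in W_i\}$. So the event $E_v$ that $T_v$ is not resolved is determined by $(W,\mathbf S)$, and outside $E_v$ so is $\nu(v)$. Moreover, $\Pr(E_v\mid\nu)\le\eps$.

A conditional entropy is at most the expected logarithmic loss of any predictor. Predict the determined value outside $E_v$, and use the law of $\nu(v)$ given $\nu_{<v}$ on $E_v$. This gives
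\[
H(\nu(v)\mid\nu_{<v},W,\mathbf S)\le\mathbb E\Big[\mathbf 1_{E_v}\log\frac1{\Pr(\nu(v)\mid\nu_{<v})}\Big]\le\eps H(\nu(v)\mid\nu_{<v}).
\]
Summing over $v$ yields $H(\nu)\le t\cdot\bool(A)+\eps H(\nu)$.\qed
\end{proof}

The tests themselves are classical. We use an antichain for $d=2$, and the design known from Bloom filters and group testing~\cite{B70,JAS19} for larger $d$.

\begin{lemma}\label{lem:tests}
For $d=2$, some sequence of $(1+o(1))\log m$ tests resolves every set. For $d\ge3$, $0<\eps<1$ and $m$ large, some random sequence of at most $(\gamma_d+\eps)\log m$ tests resolves each set with probability at least $1-\eps$.
\end{lemma}
\begin{proof}
For $d=2$, take the least $t\ge2$ with $\binom t{\lfloor t/2\rfloor}\ge m$, and put the elements in pairwise different sets of $\lfloor t/2\rfloor$ tests. The size of the outcome tells whether $|T|$ is $0$, $1$ or larger.

For $d\ge3$, start with the classes of a uniformly random partition of $[m]$ into $\lceil2d^2/\eps\rceil$ parts. With probability at least $1-\eps/4$, the set $T$ meets at least $\min(d,|T|)$ classes. Then $|T'|\ge\min(d,|T|)$ for every $T'$ with the same outcome. This settles the case $|T|\ge d$.

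Let $w=\lceil\log(4m/\eps)\rceil$, and add $t'=\lceil(\gamma_d+\eps/2)w\rceil$ further tests. Each element joins $w$ of them, drawn independently and uniformly with repetition. Let $|T|\le d-1$. The expected fraction of these tests that $T$ meets is at most $1-(1-1/t')^{(d-1)w}$, which tends to a constant below $1/2$. The events that $T$ meets the individual tests are negatively correlated. So by Chebyshev's inequality, $T$ meets more than half of them with probability at most $\eps/4$.

If $T$ meets at most half, then the probability that some $x\notin T$ lies only in tests met by $T$ is at most $m2^{-w}\le\eps/4$. If there is no such $x$, every $T'$ with the same outcome is a subset of $T$. Together with the first bound, this shows that $T$ is resolved.\qed
\end{proof}

For tightness, let $s,a,b\ge1$. The bipartite graph $P_{s,a,b}$ has a \emph{row} $(i,j,U)$ for all $i\in[s]$, $j\in[a]$ and $U\subseteq[b]$. It has a \emph{column} $(u,i,j)$ for all $u\in[b]$, $i\in[s]$ and $j\in[a]$. Row $(i',j',U)$ is adjacent to column $(u,i,j)$ if $u\in U$ or $(i',j')=(i,j)$. For maps $f_1,\dots,f_s:[b]\to[a]$, let $X_f=\{(i,j,f_i^{-1}(j)):i\in[s],\,j\in[a]\}$. Below, $[\![\cdot]\!]$ is the truth value of a statement.

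\begin{lemma}\label{lem:P}
The edges of $P_{s,a,b}$ are covered by $b+sa$ bicliques. Column $(u,i,j)$ has exactly $s+[\![f_i(u)\ne j]\!]$ neighbors in $X_f$.
\end{lemma}
\begin{proof}
Take one biclique for each $u$ and one for each $(i,j)$. Exactly $s$ rows of $X_f$ contain $u$, and the row with indices $(i,j)$ is among them if and only if $f_i(u)=j$.\qed
\end{proof}

\begin{theorem}\label{thm:nec}
For $d\ge2$, the maximum of $\nec_d(A)$ over all cuts with $\bool(A)\le k$ lies between $k^{(d-1-o(1))k}$ and $k^{(\gamma_d+o(1))k}$. For $d=2$ it is $k^{(1+o(1))k}$.
\end{theorem}
\begin{proof}
The upper bound follows from Lemmas~\ref{lem:entropy} and~\ref{lem:tests}. For the lower bound take $s=d-1$, $a=\lfloor k/\log k\rfloor$ and $b=k-sa$. By Lemma~\ref{lem:P}, the $a^{sb}$ sets $X_f$ have distinct $d$-neighborhoods.\qed
\end{proof}

We now show that when $\rho$ is finite, solutions realize far fewer $d$-neighborhoods, whatever $\sigma$ is. In the rest of this section, neighbors are taken across the cut $\{A,\overline A\}$. Call $S\subseteq V(G)$ \emph{$r$-closed} if each vertex outside $S$ has at most $r$ neighbors in $S$. Every $(\sigma,\rho)$-set with $\max\rho\le r$ is $r$-closed. The least $r$-closed superset $\cl(R)$ of a set $R$ is obtained by repeatedly adding a vertex with more than $r$ neighbors in the current set.

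\begin{lemma}\label{lem:closed}
Let $1\le r\le d$. There is a list of at most $L=\nec_r(A)\cdot2^{O(rdk)}$ vectors, computable in time $O^*(L)$, that contains $N^d_A(S\cap A)$ for every $r$-closed set $S$.
\end{lemma}
\begin{proof}
Fix an $r$-closed set $S$. Call $v\in S$ \emph{heavy} if it has more than $2r$ neighbors in $S$.

\medskip\noindent\textbf{Claim \ref{lem:closed}.1.} \emph{Let $c_1=r(r+1)+1$. Some set $K\subseteq S$ containing all heavy vertices can be computed from $c_1$ unions of $A$ and $c_1$ unions of $\overline A$.}

\smallskip\noindent\emph{Proof.} Start with $R=\emptyset$, and repeat the following while some heavy vertex $v$ lies outside $\cl(R)$. As $v$ has at most $r$ neighbors in $\cl(R)$, we can pick a set $F_v$ of $r+1$ neighbors of $v$ in $S\setminus\cl(R)$. Then add $v$ to $R$.

A vertex that has been picked $r+1$ times belongs to $\cl(R)$ and is never picked again. So each vertex shares a set $F_v$ with at most $r(r+1)$ others. Hence we can color $S$ greedily with $c_1$ colors so that no $F_v$ repeats a color. Let $R'$ be the set of vertices having neighbors of more than $r$ colors. It is determined by the unions of the color classes on the two sides of the cut. We have $R\subseteq R'\subseteq S$, so $K=\cl(R')$ is as required. $\Box$

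\medskip
Let $X=(S\cap A)\setminus K$. For each $v\in S\cap\overline A$, pick a set of $\min(d,|N(v)\cap X|)$ neighbors of $v$ in $X$. No vertex of $X$ is heavy, so each lies in at most $2r$ of these sets. Thus $X$ can be colored with $c_2=2r(d-1)+1$ colors so that none of these sets repeats a color. For $v\in\overline A$, let $\chi(v)$ be the number of colors on $N(v)\cap X$, and put
\[
\lambda(v)=\min\big(d,\ |N(v)\cap K\cap A|+\chi(v)\big).
\]
Both $\lambda$ and $N^r_A(S\cap A)$ are coordinatewise at most $N^d_A(S\cap A)$. The first is exact at every $v\in S$. The second is exact at every $v\notin S$, because $S$ is $r$-closed. So $N^d_A(S\cap A)$ is their coordinatewise maximum. It is computed from one $r$-neighborhood and $2c_1+c_2$ unions, and we list the results of all choices.\qed
\end{proof}

\section{Algorithms}

\subsection{Dynamic programming for vertex subset problems}

Let $d=\max(1,d(\sigma,\rho))$, and let $\oplus$ denote coordinatewise addition truncated at $d$. We use the dynamic program of~\cite{BTV09}, but index its tables by lists of vectors. A list may omit $d$-neighborhoods, and it may contain vectors that no set realizes.

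\begin{lemma}\label{lem:dp}
Suppose that for each $A$ of the form $V_w$ or $\overline{V_w}$ we have a list $\mathcal L(A)$ of at most $L$ vectors containing $N^d_A(S\cap A)$ for every $(\sigma,\rho)$-set $S$. Then the weighted problem can be solved in time $O^*(L^3)$, and in time $O^*(L^2)$ if the decomposition is linear.
\end{lemma}
\begin{proof}
If $A$ is a single vertex, let $\mathcal L(A)$ consist of its at most two $d$-neighborhoods. Say that $X\subseteq V_w$ \emph{fits} $(\alpha,\eta)$ if $N^d_{V_w}(X)=\alpha$, and $|N(v)\cap X|+\eta(v)$ lies in $\sigma$ for $v\in X$ and in $\rho$ for $v\in V_w\setminus X$.

The table $\Tab_w$ is indexed by $\mathcal L(V_w)\times\mathcal L(\overline{V_w})$ and initialized to $+\infty$. At a leaf we store the least weight of a fitting set. At a node $w$ with children $a$ and $b$, we go through all triples $\alpha_a\in\mathcal L(V_a)$, $\alpha_b\in\mathcal L(V_b)$, $\eta\in\mathcal L(\overline{V_w})$ and compute
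\[
\alpha=(\alpha_a\oplus\alpha_b)|_{\overline{V_w}},\qquad\eta_a=(\alpha_b\oplus\eta)|_{V_a},\qquad\eta_b=(\alpha_a\oplus\eta)|_{V_b}.
\]
If these three vectors are in their lists, we lower $\Tab_w[\alpha][\eta]$ to $\Tab_a[\alpha_a][\eta_a]+\Tab_b[\alpha_b][\eta_b]$ whenever that is smaller.

Truncation at $d$ does not affect membership in $\sigma$ or $\rho$. So if $X_a$ fits $(\alpha_a,\eta_a)$ and $X_b$ fits $(\alpha_b,\eta_b)$, then $X_a\cup X_b$ fits $(\alpha,\eta)$. Hence every finite entry is the weight of a fitting set. Conversely, the vectors of any $(\sigma,\rho)$-set $S$ form one of the triples at each node. By induction, the entry they index is at most the weight of $S\cap V_w$. The optimum is therefore the root entry with $\eta=0$.

There are at most $L^3$ triples per node, and at most $2L^2$ if a child is a leaf.\qed
\end{proof}

\begin{theorem}\label{thm:main}
If $\tau\le1$, the weighted $(\sigma,\rho)$ problem can be solved in time $O^*(2^{O(k)})$. If $\tau\ge2$, it can be solved in time $O^*(k^{(3\gamma_\tau+o(1))k})$, and in time $O^*(k^{(2\gamma_\tau+o(1))k})$ on a linear decomposition.
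\end{theorem}
\begin{proof}
Let $r=\max(1,\tau)$. If $\rho$ is co-finite then $d=r$, and we list all $d$-neighborhoods. If $\rho$ is finite, we use Lemma~\ref{lem:closed}. In both cases $\mathcal L(A)$ has size at most $\nec_r(A)2^{O(k)}$. Now apply Lemma~\ref{lem:dp}, together with Theorem~\ref{thm:nec} if $r\ge2$.\qed
\end{proof}

For problems like Induced Matching, a counter can replace one of the two $2$-neighborhoods.

\begin{theorem}\label{thm:im}
If $\sigma\subseteq\{0,1\}$ and $\rho\supseteq\N\setminus\{0\}$, the weighted problem can be solved in time $O^*(k^{(1+o(1))k})$ on a linear decomposition.
\end{theorem}
\begin{proof}
For a set $S$ and a vertex $v$, let $e(v)$ be the number of earlier neighbors of $v$ in $S$, truncated at $2$. Let $l(v)$ be the number of later ones, truncated at $1$. We claim that $S$ is a $(\sigma,\rho)$-set if and only if
\begin{enumerate}
\item $e(v)+l(v)$ lies in $\sigma$ for $v\in S$ and in $\rho$ for $v\notin S$, and
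\item $\sum_{v\in S}(e(v)-l(v))=0$.
\end{enumerate}
Necessity is clear. Conversely, the first condition gives $e(v)\le1$ on $S$, so $\sum_{v\in S}e(v)$ is the number of edges of $G[S]$. The second then forces $l(v)$ to be exact on $S$. Outside $S$, it only matters whether the number of neighbors is positive.

The state after a prefix $A$ consists of $N^2_A(S\cap A)$, $N^1_{\overline A}(S\setminus A)$ and the partial sum in the second condition. Given the decision on the next vertex $v$, the first vector is updated forwards and the second backwards, and they supply $e(v)$ and $l(v)$. This is a shortest path problem in an acyclic graph with $O^*(\nec_2(A)2^k)$ nodes and arcs per prefix. Theorem~\ref{thm:nec} gives the bound.\qed
\end{proof}

\subsection{A subcubic join}

Let $\omega<2.38$ be the exponent of matrix multiplication~\cite{CW90}, and let $c_\omega=3-\frac{3-\omega}{4-\omega}<2.62$.

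\begin{theorem}\label{thm:mm}
If $d(\sigma,\rho)=2$, the unweighted problems can be solved in time $O^*(k^{(c_\omega+o(1))k})$ on any decomposition tree.
\end{theorem}
\begin{proof}
We speed up the join in Lemma~\ref{lem:dp}, using the lists of all $2$-neighborhoods. Let $t=(1+o(1))\log k$ be the number of tests that Lemma~\ref{lem:tests} needs for $m=2k$, and let $L=2^{tk}$. By Lemma~\ref{lem:entropy}, a cut with $\bool=pk\le k$ has at most $L^p$ different $2$-neighborhoods.

Write $A_1,A_2,A_3$ for $V_a,V_b,\overline{V_w}$, and $(\alpha_1,\alpha_2,\alpha_3)$ for the triple $(\alpha_a,\alpha_b,\eta)$. The support $Z_i$ of $\alpha_i$ is a union, so there are at most $2^{3k}$ choices of $(Z_1,Z_2,Z_3)$. We treat each choice separately.

For $\{i,j,l\}=\{1,2,3\}$, let $B_{ij}=A_j\cap(Z_i\setminus Z_l)$. The \emph{message} $m_{ij}$ is the restriction of $\alpha_i$ to $B_{ij}$. On $A_j$, the vector $\alpha_i\oplus\alpha_l$ equals $2$ on $Z_i\cap Z_l$, equals $m_{ij}$ on $B_{ij}$, equals $m_{lj}$ on $B_{lj}$, and is $0$ elsewhere. So it is determined by the two messages sent to $j$.

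Let $A_i'$ be the set of vertices of $A_i$ whose neighbors outside $A_i$ all lie in $Z_i$. Any set realizing $\alpha_i$ lies in $A_i'$. Let the bipartite graph between $A'_i$ and $B_{ij}$ have $2^{p_{ij}k}$ unions. Then $m_{ij}$ takes at most $L^{p_{ij}}$ values. There are no edges between $A_i'$ and $B_{lj}$, nor between $A_l'$ and $B_{ij}$. So the numbers of unions multiply inside the cut of $A_j$, and
\begin{equation}\label{eq:in}
p_{ij}+p_{lj}\le1.
\end{equation}

Define a matrix $M_1$ with rows $(m_{13},m_{31})$ and columns $(m_{12},m_{21})$. Its entry is the minimum of $\Tab_a[\alpha_1][\eta_a]$ over the $\alpha_1$ that have support $Z_1$ and send $m_{12}$ and $m_{13}$. Here $\eta_a$ is determined by $m_{21}$ and $m_{31}$. Define $M_2$ from $\Tab_b$ in the same way, with rows $(m_{12},m_{21})$ and columns $(m_{23},m_{32})$.

The updates of $\Tab_w$ are entries of the $(\min,+)$ product $M_1M_2$, one for each $\alpha_3$ and each pair $(m_{13},m_{23})$. By~\eqref{eq:in}, finding the finite entries of $M_1$ and $M_2$ and performing the updates takes time $O^*(L^2)$.

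Let $o_i=p_{ij}+p_{il}$ and $I=\max(0,o_1-1,o_2-1,o_3-1)$. By~\eqref{eq:in}, $o_1+o_2+o_3\le3$. We can compute the required entries in two ways.
\begin{itemize}
\item At most $L^{\min(1,o_i)}$ pairs $(m_{ij},m_{il})$ come from some $\alpha_i$. Going through all triples of such pairs takes time $O^*(L^{3-I})$.
\item The product has dimensions at most $L^x\le L^y\le L^z$, where $x,y,z$ are the three sums $p_{ij}+p_{ji}$. By~\eqref{eq:in}, $x+y+z\le3$ and $y+z\le2+I$. The finite entries are integers of absolute value at most $|V(G)|$, so encoding them as monomials reduces the task to an ordinary product. Cutting it into square blocks gives time $O^*(L^{e+o(1)})$, where
\[
e=y+z+(\omega-2)x=(\omega-2)(x+y+z)+(3-\omega)(y+z)\le\omega+(3-\omega)I.
\]
\end{itemize}
The smaller of $3-I$ and $\omega+(3-\omega)I$ is at most $c_\omega$.\qed
\end{proof}

\subsection{Dynamic programming for vertex partitioning problems}

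Let $d_j=\max_id(D_q[i,j])$. Put $\tau_j=d_j-1$ if all entries in column $j$ of $D_q$ are finite, and $\tau_j=d_j$ otherwise. Let $\gamma=\sum_j\gamma_{\tau_j}$.

\begin{theorem}\label{thm:part}
The existence of a $D_q$-partition can be decided in time $O^*(k^{(3\gamma+o(1))k})$. If all $\tau_j\le1$, as for $H$-Covering and $H$-Partial Covering, it can be decided in time $O^*(8^{qk})$.
\end{theorem}
\begin{proof}
Run the algorithm of Lemma~\ref{lem:dp} on $q$-tuples of vectors, where the $j$-th vector counts neighbors in $V_j$ up to $d_j$. A leaf now has $q$ choices, and the proof is otherwise unchanged. If column $j$ has only finite entries, no vertex has more than $\tau_j$ neighbors in $V_j$ in any $D_q$-partition. So in either case it suffices to list the $\tau_j$-neighborhoods in position $j$. The lists have size $\prod_j\nec_{\tau_j}(A)$, and Theorem~\ref{thm:nec} applies. For the two covering problems, all entries of $D_q$ are subsets of $\{0,1\}$.\qed
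\end{proof}

\section{Lower bounds}

As in~\cite{BKN23,LM26}, our reductions keep one copy of the assignment for each clause and force consecutive copies to agree. The guards and hubs below also follow~\cite{LM26}. To obtain the exact constant, we pass half of the assignment forwards and half backwards, in such a way that the two halves share the same width.

\begin{theorem}\label{thm:lb}
Assume CNF-SETH, and let $s\ge1$ and $\eps>0$. The following hold even for linear decompositions.
\begin{enumerate}
\item The weighted $(\sigma,\rho)$ problem has no $O^*(k^{(2s-\eps)k})$ algorithm in each of these cases:
\begin{enumerate}
\item $\rho$ is finite and $\max\rho=s+1$;
\item $\rho$ is co-finite and $d(\rho)=s+1$;
\item $\sigma$ and $\rho$ are co-finite and $d(\rho)\le d(\sigma)=s+1$.
\end{enumerate}
Neither does the unweighted problem Min $(s+1)$-Dominating Set.
\item If $\sigma$ is finite, $\max\sigma\ge1$ and $\rho\supseteq\N\setminus\{0\}$, then the maximum size of a $(\sigma,\rho)$-set cannot be computed in time $O^*(k^{(1-\eps)k})$.
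\end{enumerate}
\end{theorem}
\begin{proof}
Let $\varphi$ have $N$ variables and clauses $C_1,\dots,C_M$. In part 2, put $s=1$. Let $\ell$ be the largest integer with $2s\ell^32^\ell\le N$, and let $a=2^\ell$ and $b=\lceil N/(2s\ell^2)\rceil$. Then $\ell=(1-o(1))\log N$ and $\ell a\le b$.

After adding dummy variables, we view an assignment as a family of maps $f_{h,i}:[b]\to[a]$. Here $h\in[2\ell]$ is a \emph{track}, $i\in[s]$, and each value $f_{h,i}(u)$ encodes $\ell$ variables. The \emph{profile} of the assignment consists of the numbers $p_{h,i,j}=|f_{h,i}^{-1}(j)|$. There are at most $2^{2\ell s(a+b)}=2^{o(N)}$ profiles, and we build one instance for each.

Fix a profile. A \emph{piece} is a tuple $(h,i,j,U)$ with $U\subseteq[b]$ and $|U|=p_{h,i,j}$. It stands for the partial assignment that sets $f_{h,i}(u)=j$ for all $u\in U$.

Each instance will have size $2^{o(N)}M^{O(1)}$. Its width $k$ will be at most $(1+o(1))N/(2s\log N)$ in part 1, and at most $(1+o(1))N/\log N$ in part 2. An algorithm as in the statement would then contradict CNF-SETH.

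\medskip\noindent\textbf{Part 1.} For each $c\in[M]$ and each piece, create a \emph{selector}. If the piece satisfies $C_c$, also create a second, \emph{marked}, selector. Selectors with the same $c$ form a \emph{layer}. Those with the same $(c,h)$ form a \emph{register}, and those with the same $(c,h,i,j)$ form a \emph{group}.

Consecutive registers of a track are \emph{linked}. The \emph{sender} is the earlier register if $h\le\ell$ and the later one if $h>\ell$. The other register is the \emph{receiver}. We add the following \emph{checks}, each with a \emph{target}.
\begin{itemize}
\item Each group has a \emph{group check} with target $1$, adjacent to the whole group.
\item Each layer has a \emph{clause check} with target $1$, adjacent to its marked selectors.
\item Each register has, for $i\in[s]$ and $u\in[b]$, a \emph{cover check} with target $1$. It is adjacent to the selectors of the register that have index $i$ and contain $u$.
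\item Each link has, for each $(u,i,j)$, a \emph{link check} with target $s+1$. It is joined to the sender as column $(u,i,j)$ is joined to the rows of $P_{s,a,b}$. It is also adjacent to the selectors in group $(i,j)$ of the receiver that contain $u$.
\end{itemize}
Given a set $X$ of selectors, the \emph{count} of a check is its number of neighbors in $X$.

\medskip\noindent\textbf{Claim \ref{thm:lb}.1.} \emph{If $\varphi$ has a satisfying assignment with the given profile, then some $X$ makes every count equal to its target. Conversely, suppose $X$ has exactly one selector in each group and a marked selector in each layer. If all counts are at least their targets, or all are at most their targets, then $\varphi$ is satisfiable.}

\smallskip\noindent\emph{Proof.} If the sender and the receiver of a link encode maps $f$ and $f'$, then by Lemma~\ref{lem:P} the link check $(u,i,j)$ has count
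\begin{equation}\label{eq:link}
s+[\![f_i(u)\ne j]\!]+[\![f_i'(u)=j]\!].
\end{equation}
For the first statement, select the pieces of the assignment in every layer, using exactly one marked selector per layer.

For the converse, fix a register and an index $i$. The selected sets have sizes summing to $b$, so the cover checks force them to partition $[b]$. Hence each register encodes maps $[b]\to[a]$. If~\eqref{eq:link} is always at least $s+1$, then $f_i(u)=j$ implies $f'_i(u)=j$. If it is always at most $s+1$, the reverse implication holds. Either way $f=f'$. So all layers encode the same assignment, and the marked selectors show that it satisfies $\varphi$. $\Box$

\medskip
Order the selectors by layer, then by register, then by group. After each group, place its group check and the link checks for which it is the receiving group. After each register place its cover checks, and after each layer its clause check.

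\medskip\noindent\textbf{Claim \ref{thm:lb}.2.} \emph{Make either the set of checks or the set of selectors a clique. Then every prefix $A$ has $\bool(A)\le\kappa+1$, where $\kappa=(\ell+O(1))(b+sa)$.}

\smallskip\noindent\emph{Proof.} Call an edge \emph{forward} if it joins a selector in $A$ to a check in $\overline A$. Call it \emph{backward} if it joins a check in $A$ to a selector in $\overline A$. We first cover each of the two kinds by $\kappa$ bicliques.

The edges between a sender and its link checks are covered by $b+sa$ bicliques, by Lemma~\ref{lem:P}. The cut splits at most one register, counted with the checks placed in it, and this register is in at most two links. Of the other links, at most one per track has crossing edges. These edges are forward on the first $\ell$ tracks and backward on the other $\ell$. All remaining crossing edges are incident with $O(b)$ checks, namely those placed with the split group, the cover checks of the split register, and one clause check. This gives the two covers.

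Suppose the checks form a clique, and let $Y\subseteq A$. If $Y$ contains no check, its union is made by forward edges. Otherwise $Y$ dominates every check in $\overline A$, and the rest of its union is made by backward edges. So there are at most $2^\kappa+2^\kappa$ unions. The case of a clique on the selectors is symmetric. $\Box$

\medskip
We have $\kappa=(1+o(1))N/(2s\log N)$. Replacing checks by consecutive copies does not affect the proof of the claim. All other additions below contribute $O(1)$ bicliques to each cut.

Using large positive or negative weights, we can make a vertex \emph{forbidden} or \emph{mandatory}. Add $s+2$ mandatory \emph{hubs} at the start of the order. Give unmarked selectors cost $1$ and marked ones cost $2$. The cost of $X$ is then the total count of the group and clause checks. Let $\theta$ be the number of these checks.

In cases (a) and (b), the checks are forbidden and form a clique. We also need a graph $F$. Pick $\mu\in\sigma$ and $\mu'\in\rho$, and join two copies of a large enough $\mu$-regular graph by a $\mu'$-regular bipartite graph. Each of the two copies is a $(\sigma,\rho)$-set of $F$. Identify every selector and every hub with a vertex of its own copy of $F$, whose other vertices have weight $0$ and are placed right after it. Whichever selectors are chosen, all vertices other than checks can then be satisfied.
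\begin{itemize}
\item[(a)] Join each check of target $z$ to $s+1-z$ hubs. It is satisfied if its count is $z$, and violated if its count is larger. Ask for a solution of cost at least $\theta$, by using negated costs as weights.
\item[(b)] Here $s\notin\rho$, and all larger integers are in $\rho$. Replace each check of target $z$ by $z$ copies, joined to $s,s-1,\dots,s-z+1$ hubs respectively. All copies are satisfied if and only if the count is at least $z$. Ask for a solution of cost at most $\theta$.
\item[(c)] Use the same copies and the same cost bound as in (b), but make the checks mandatory and pairwise nonadjacent. Make the selectors and hubs a clique, and do not use $F$. Every selector and hub has at least $s+1$ neighbors in the solution, so it is satisfied.
\end{itemize}
In each case, the cost bound forces every group check and clause check to have count exactly $1$. Claim~\ref{thm:lb}.1 then gives correctness.

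For Min $(s+1)$-Dominating Set, use $s+1$ hubs adjacent to all selectors, and no weights. Join each check of target $z$ to $s+1-z$ hubs, and make the checks a clique. Let the budget $n_0$ be the number of groups plus $s+1$. Replace each group check by $n_0+1$ \emph{guards}, which are copies of it outside the clique. Add $n_0+1$ further guards adjacent to exactly the hubs.

A solution of size at most $n_0$ omits a guard from each of these families. So it contains all hubs and a selector from each group, and therefore nothing else. All counts are then at least their targets. Claim~\ref{thm:lb}.1 again gives both directions.

\medskip\noindent\textbf{Part 2.} Let $r=\max\sigma$, and drop the index $i$. For each $(c,h,j)$, create a clique $Q^c_{h,j}$. It consists of $r-1$ padding vertices and two vertices $x^c_{h,j,U}$, $y^c_{h,j,U}$ for each piece $(h,j,U)$. For each $c$, create a clique $Q^c$. It consists of $r-1$ padding vertices and two vertices $z^c_{h,j,U}$, $\tilde z^c_{h,j,U}$ for each piece satisfying $C_c$.

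The cliques $Q^c_{h,1},\dots,Q^c_{h,a}$ form a register. Within a register, join two vertices whenever their sets intersect. For $U\ne U'$, join $x^c_{h,j,U}$ to those of $y^{c-1}_{h,j,U'}$, $z^c_{h,j,U'}$ and $\tilde z^c_{h,j,U'}$ that exist. A $(\sigma,\rho)$-set has at most $r+1$ vertices in each clique. We ask whether one has exactly $r+1$ in each.

Given a satisfying assignment with the fixed profile, take all padding vertices, the vertices $x$ and $y$ of its pieces, and one suitable pair $z,\tilde z$ per clause. Each chosen vertex has exactly $r$ chosen neighbors, and every other vertex has at least one. So this is a $(\sigma,\rho)$-set of the required size.

Conversely, in such a set there are no edges between chosen vertices of different cliques. Each clique has at least two chosen vertices that are not padding. In a register, the sets chosen in different cliques are disjoint, and $\sum_jp_{h,j}=b$. So the sets chosen in one clique are all equal. That is, $Q^c_{h,j}$ contributes $x^c_{h,j,U}$ and $y^c_{h,j,U}$ for a single $U$, and these sets partition $[b]$. The edges between $y^{c-1}$ and $x^c$ make all layers encode the same assignment. The vertices chosen in $Q^c$ show that it satisfies $C_c$.

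Order the vertices in blocks $(c,h,j)$, lexicographically, for $1\le c\le M+1$. Block $(c,h,j)$ contains the vertices $y^{c-1}$, $x^c$, $z^c$ and $\tilde z^c$ with indices $(h,j)$, and the padding of $Q^c_{h,j}$. The padding of $Q^c$ goes in block $(c,1,1)$.

A cut splits at most $2\ell+1$ registers, and the edges of a register are covered by $a+b$ cliques. It also splits at most one clique $Q^c$ and at most one block. The edges defined by $U\ne U'$ lie inside blocks, and $O(b)$ bicliques cover them in one block, by choosing an element on which $U$ and $U'$ differ. The width is thus $(2\ell+O(1))(a+b)=(1+o(1))N/\log N$.\qed
\end{proof}

Call $(\sigma,\rho)$ \emph{exceptional} if $\sigma$ is finite, $\rho$ is co-finite and $d(\sigma)>d(\rho)$. Let $c(\sigma,\rho)$ be the infimum of all $c$ such that the weighted problem can be solved in time $O^*(k^{ck})$ on linear decompositions.

\begin{corollary}\label{cor:class}
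Assume CNF-SETH. If $\tau\le1$, the weighted $(\sigma,\rho)$ problem can be solved in time $O^*(2^{O(k)})$. If $\tau\ge2$, it can be solved in time $O^*(k^{O(k)})$ but not in time $O^*(k^{o(k)})$. Moreover:
\begin{itemize}
\item if $\tau=2$, then $c(\sigma,\rho)=1$ for exceptional pairs and $c(\sigma,\rho)=2$ for all others;
\item if $\tau\ge3$ and the pair is not exceptional, then $2(\tau-1)\le c(\sigma,\rho)\le2(\tau-1)/\ln2$.
\end{itemize}
\end{corollary}
\begin{proof}
A non-exceptional pair with $\tau\ge2$ falls under part 1 of Theorem~\ref{thm:lb} with $s=\tau-1$. An exceptional pair with $\tau\ge2$ falls under part 1(b) if $d(\rho)\ge2$, and under part 2 otherwise. The upper bounds are given by Theorem~\ref{thm:main}, and by Theorem~\ref{thm:im} for the exceptional pairs with $\tau=2$.\qed
\end{proof}

\begin{remark}
The exponents $1$ for Max Induced Matching and $2$ for Min $2$-Dominating Set are optimal without weights, by Theorem~\ref{thm:lb}. The general classification needs weights, since for instance the minimum size of a $(\sigma,\rho)$-set is $0$ whenever $0\in\rho$.
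\end{remark}

\section{Conclusion and Perspectives}

Under CNF-SETH, the threshold $\tau$ decides for every weighted vertex subset problem whether the exponent is linear in the boolean-width or of order $k\log k$. For $\tau=2$ and linear decompositions, the leading constant is known as well. Our results fall short of an exact answer in three places.

First, for $d\ge3$ the two bounds of Theorem~\ref{thm:nec} differ by a factor $1/\ln2$ in the exponent. We expect the lower bound to be the truth. This would give $c(\sigma,\rho)=2(\tau-1)$ for all non-exceptional pairs with $\tau\ge2$.

Second, for exceptional pairs with $\tau\ge3$, such as induced regular subgraphs of degree at least two, we have only
\[
\max(1,2d(\rho)-2)\le c(\sigma,\rho)\le2\gamma_\tau.
\]

Third, on arbitrary trees the exponent of Min $2$-Dominating Set is only known to lie between $2$ and $2.62$. Can the join of Theorem~\ref{thm:mm} be done with exponent $\omega$?

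Like those of~\cite{BTV09}, all our algorithms are given a decomposition. We do not know whether the same runtimes can be reached from the graph alone.

\begin{thebibliography}{99}
\bibitem{AYZ97} N. Alon, R. Yuster, U. Zwick. Finding and counting given length cycles. \emph{Algorithmica} 17, 1997.
\bibitem{BK21} B. Bergougnoux, M. M. Kant\'e. More applications of the $d$-neighbor equivalence: acyclicity and connectivity constraints. \emph{SIAM J. Discrete Math.} 35, 2021.
\bibitem{BKN23} B. Bergougnoux, T. Korhonen, J. Nederlof. Tight lower bounds for problems parameterized by rank-width. STACS 2023. arXiv:2210.02117.
\bibitem{B70} B. H. Bloom. Space/time trade-offs in hash coding with allowable errors. \emph{Commun. ACM} 13, 1970.
\bibitem{BHB15} C. B. ten Brinke, F. J. P. van Houten, H. L. Bodlaender. Practical algorithms for linear boolean-width. IPEC 2015. arXiv:1509.07687.
\bibitem{BTV09} B.-M. Bui-Xuan, J. A. Telle, M. Vatshelle. Fast FPT algorithms for vertex subset and vertex partitioning problems using neighborhood unions. arXiv:0903.4796, 2009.
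\bibitem{BTV13} B.-M. Bui-Xuan, J. A. Telle, M. Vatshelle. Fast dynamic programming for locally checkable vertex subset and vertex partitioning problems. \emph{Theoret. Comput. Sci.} 511, 2013.
\bibitem{CFGS86} F. R. K. Chung, R. L. Graham, P. Frankl, J. B. Shearer. Some intersection theorems for ordered sets and graphs. \emph{J. Combin. Theory Ser. A} 43, 1986.
\bibitem{CW90} D. Coppersmith, S. Winograd. Matrix multiplication via arithmetic progressions. \emph{J. Symbolic Comput.} 9, 1990.
\bibitem{C+16} M. Cygan et al. On problems as hard as CNF-SAT. \emph{ACM Trans. Algorithms} 12, 2016.
\bibitem{D06} F. Dorn. Dynamic programming and fast matrix multiplication. ESA 2006.
\bibitem{F+22} J. Focke, D. Marx, F. Mc Inerney, D. Neuen, G. S. Sankar, P. Schepper, P. Wellnitz. Tight complexity bounds for counting generalized dominating sets in bounded-treewidth graphs, Parts I and II. arXiv:2211.04278 and arXiv:2306.03640.
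\bibitem{JAS19} O. Johnson, M. Aldridge, J. Scarlett. Performance of group testing algorithms with near-constant tests-per-item. \emph{IEEE Trans. Inform. Theory} 65, 2019.
\bibitem{K82} K. H. Kim. \emph{Boolean Matrix Theory and Applications}. Marcel Dekker, 1982.
\bibitem{LM26} C. Liu, B. Meng. Lower bounds for domination-type problems parameterized by rank-width. arXiv:2608.18854, 2026.
\bibitem{MIT26} MIT Hardness Group, J. Brunner, E. D. Demaine, F. Frei, T. Gomez, M. Hecher, J. Li, J. Lynch. ETH is dead, long live SH. arXiv:2611.02650, 2026.
\bibitem{TP97} J. A. Telle, A. Proskurowski. Algorithms for vertex partitioning problems on partial $k$-trees. \emph{SIAM J. Discrete Math.} 10, 1997.
\end{thebibliography}
\end{document}
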